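\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\rd}{\mathrm d}
\newcommand{\re}{\mathrm e}
\newcommand{\pp}{\mathrm p}
\newcommand{\zh}{\zeta_{\mathrm{hh}}}
\newcommand{\zs}{\zeta_{\mathrm{short}}}
\newcommand{\zl}{\zeta_{\mathrm{long}}}
\newcommand{\gs}{\gamma_\star}
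\newcommand{\ms}{\mathfrak m_\star}
\newcommand{\Abelow}{\CA_{\mathrm{below}}}
\newcommand{\Apoor}{\CA_{\mathrm{poor}}}

\title[Cluster-size decay in KSRGs: a short proof]{A short proof of cluster-size decay in supercritical kernel-based spatial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jorritsma, Komj\'athy and Mitsche proved stretched-exponential bounds on the size of a finite cluster, and polylogarithmic bounds on the second-largest component, in a class of spatial random graphs that contains geometric inhomogeneous random graphs. We give a short, self-contained proof of these theorems. The upper bounds come from one change of measure on the vertex marks. It replaces the backbone, the presampling of edges, the cover-expansion algorithm and the passage from boxes to infinite volume. It also removes two restrictions: the upper bounds hold with the same exponent when $\tau<\sigma+1$, and they hold on $\Z^d$ as well as on a Poisson point process.
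\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
In supercritical Bernoulli percolation on $\Z^d$, $d\ge2$, the cost of a large finite cluster is proportional to its surface. The cluster $\CC(0)$ of the origin satisfies
\begin{equation}\label{eq:basic}
\log\Prob\big(k<|\CC(0)|<\infty\big)=-\Theta(k^{\zeta})
\end{equation}
with $\zeta=(d-1)/d$ \cite{ADS,GM,KZ,KS}. Jorritsma, Komj\'athy and Mitsche \cite{JKM} showed that heavy-tailed degrees and long edges can raise this exponent. Their proof takes up most of a sixty-page article. Our aim is to
\begin{equation}\tag{\textbf{Goal}}
\parbox{0.72\linewidth}{\centering\emph{prove their theorem in full, without analysing\\ the spatial shape of a finite cluster.}}
\end{equation}

\smallskip\noindent\emph{Results for a special case.}
Give the points of a Poisson process on $\R^d$ independent marks with $\Prob(W\ge w)=w^{-(\tau-1)}$, and join $u$ to $v$ with probability $p(1\wedge w_uw_v/\|x_u-x_v\|^d)^\alpha$. This is continuum scale-free percolation \cite{DHH,DW}. Restricted to a box of volume $n$, it is a geometric inhomogeneous random graph \cite{BKL}.

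\begin{theorem}[Product kernel, \cite{JKM}]\label{thm:special}
Let $\tau\in(2,3)$, $\alpha>1$, and suppose that $\zeta:=(3-\tau)/(2-(\tau-1)/\alpha)$ exceeds both $2-\alpha$ and $(d-1)/d$. Then \eqref{eq:basic} holds for a vertex added at the origin. In a box of volume $n$, with high probability, the second-largest component has $\Theta((\log n)^{1/\zeta})$ vertices.
\end{theorem}

\noindent\emph{New methodology.}
A cluster with many high marks is unlikely to be finite. The obstacle identified in \cite{JKM} is that a large cluster might carry only low marks, and the cover expansion was designed to connect such clusters to a backbone. We show directly that such clusters are rare. Lowering the marks makes it easier for any given set to be isolated. Hence a cluster with too few high marks is exponentially more likely in a model where high marks are rarer, and so it is exponentially unlikely in the original model. This comparison uses no geometry. We now define the general model.

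\begin{definition}[Kernel-based spatial random graph, KSRG]\label{def:ksrg}
The vertex locations form either a unit-intensity Poisson process on $\R^d$ or the lattice $\Z^d$. Each vertex $v=(x_v,w_v)$ has an independent mark $w_v$ with law $F$, where $F([w,\infty))=w^{-(\tau-1)}$ for $w\ge1$. Given the marked vertices, each pair forms an edge of $\CG$ independently, with probability
\[
\pp(u,v):=p\,\varrho\Big(\frac{\beta\,\kappa(w_u,w_v)}{\|x_u-x_v\|^d}\Big),\qquad \kappa(w,w'):=(w\vee w')(w\wedge w')^\sigma .
\]
Here $\varrho(s)=(1\wedge s)^\alpha$ if $\alpha<\infty$, and $\varrho(s)=\mathbf 1\{s\ge1\}$ if $\alpha=\infty$.
\end{definition}

\begin{assumption}\label{ass}
Throughout, $d\ge1$, $\alpha\in(1,\infty]$, $\sigma>0$, $\tau\in(2,2+\sigma)$, $\beta>0$ and $p\in(0,1]$. On $\Z^d$ we also require $p\wedge\beta<1$.
\end{assumption}

These are the hypotheses of \cite[Theorem 2.1]{JKM}. Let $\CG_n$ be the subgraph induced on $\Lambda_n:=[-n^{1/d}/2,n^{1/d}/2]^d$, with $\CG_\infty:=\CG$. Let $\CC_n(v)$ be the component of $v$ in $\CG_n$, and $\CC(v):=\CC_\infty(v)$. For finite $n$, the two largest components are $\CC_n^{(1)}$ and $\CC_n^{(2)}$, with ties broken in any way. We let $\CC_\infty^{(1)}$ be the union of the infinite components; Corollary~\ref{cor:giant} shows that there is exactly one. Under the Palm measure $\Prob^x$ there is a vertex at $x$ with a random mark. On the lattice, $\Prob^x=\Prob$.

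\subsection{The four exponents}
For $\alpha<\infty$ put
\begin{equation}\label{eq:gammas}
\gamma_{\mathrm{ll}}:=\frac{\alpha-1}{\tau-1},\qquad
\gamma_{\mathrm{hl}}:=\frac{\alpha-1}{\alpha},\qquad
\gamma_{\mathrm{hh}}:=\frac{\alpha-1}{(\sigma+1)\alpha-(\tau-1)} .
\end{equation}
For $\alpha=\infty$ take the limits $\infty$, $1$ and $1/(\sigma+1)$. Define
\[
\zeta_\bullet:=1-\gamma_\bullet(\tau-1)\quad\text{for }\bullet\in\{\mathrm{ll},\mathrm{hl},\mathrm{hh}\},\qquad \zs:=(d-1)/d .
\]
These are the exponents of \cite{JKM}. They belong to four kinds of edges leaving a box: long edges between two low marks, between a high and a low mark, between two high marks, and short edges. Let $\zeta_\star$ be the largest of the four, let $\ms$ count how many of them equal $\zeta_\star$, and set
\[
\psi(k):=k^{\zeta_\star}\big(\log(k+1)\big)^{\ms-1}.
\]
We also write $\gs:=\min(\gamma_{\mathrm{ll}},\gamma_{\mathrm{hl}},\gamma_{\mathrm{hh}})$ and $\zl:=1-\gs(\tau-1)$, so that $\zeta_\star=\zl\vee\zs$. Assumption~\ref{ass} gives
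\begin{equation}\label{eq:gamma-bound}
0<\gs\le\gamma_{\mathrm{hh}}\le1/(\sigma+1),\qquad \zh=\frac{\sigma+2-\tau}{\sigma+1-(\tau-1)/\alpha}>0 .
\end{equation}

\section{Main results}\label{sec:results}
All statements hold under Assumption~\ref{ass} and for both vertex sets.

\begin{theorem}[Cluster-size decay]\label{thm:decay}
There is $A>0$ such that for every $k\ge1$:
\begin{itemize}
\item[(i)] if $n\in(Ak,\infty]$, then $\Prob^0\big(|\CC_n(0)|>k,\ 0\notin\CC_n^{(1)}\big)\ge\exp(-A\psi(k))$;
\item[(ii)] if $n\in(k,\infty]$, then $\Prob^0\big(|\CC_n(0)|>k,\ 0\notin\CC_n^{(1)}\big)\le\exp(-k^{\zh}/A)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Second-largest component]\label{thm:second}\leavevmode
\begin{itemize}
\item[(i)] There are $A,\delta>0$ such that for all large $n$,
\[
\Prob\Big(|\CC_n^{(2)}|\ge A^{-1}(\log n)^{1/\zeta_\star}(\log\log n)^{-(\ms-1)/\zeta_\star}\Big)\ge1-n^{-\delta}.
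\]
\item[(ii)] For each $\delta>0$ there is $A>0$ such that for all $n\in[1,\infty)$,
\[
\Prob\big(|\CC_n^{(2)}|\le A(\log n)^{1/\zh}\big)\ge1-n^{-\delta}.
\]
\end{itemize}
\end{theorem}

These two statements contain all three parts of \cite[Theorems 2.1 and 2.2]{JKM}. The lower bounds are the same; writing $\log(k+1)$ for $\log k$ only avoids a degeneracy at $k=1$. The upper bounds are stronger in two ways. In \cite{JKM} they are proved for Poisson vertices, and the lattice case is left open. Moreover, for $\tau<\sigma+1$, part (iii) of those theorems has the exponent $1/(\sigma+1-(\tau-1)/\alpha)$, which is smaller than $\zh$ by \eqref{eq:gamma-bound}. The bounds above match whenever $\zh$ is the unique largest exponent.

The accompanying results on the giant, \cite[Corollary 2.3 and Theorem 2.4]{JKM}, follow as well in this parameter range.

\begin{corollary}[The giant]\label{cor:giant}
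Almost surely $\CG$ has exactly one infinite component, and $|\CC_n^{(1)}|/n\to\theta:=\Prob^0(|\CC(0)|=\infty)>0$ in probability. There is $A>0$ such that for each $r\in(0,1]$ and all large $n$,
\begin{equation}\label{eq:lower-tail}
\Prob\big(|\CC_n^{(1)}|<rn\big)\ge\exp\big(-(A/r)\psi(n)\big).
\end{equation}
\end{corollary}

In \cite{JKM}, the bound \eqref{eq:lower-tail} and some auxiliary propositions are also proved for $\tau\ge2+\sigma$. We do not treat that range.

\subsection{Discussion and related literature}
The closest work is \cite{JKM}, and we take several ideas from it, though none of its lemmas. These are the choice of marks of order $s^{\gamma_{\mathrm{hh}}}$ in volume $s$, the suppressed mark profile that isolates a box, and the construction of a linear-sized component from paths of increasing marks. Such paths are a standard tool for these models; see also \cite{BFKRZ}. The boxing argument for Theorem~\ref{thm:second}(i) goes back to Kiwi and Mitsche \cite{KM}. Our lower bound is thus a shorter execution of the strategy of \cite{JKM}, while our upper bound is a different argument.

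\smallskip\noindent\emph{Changes of measure.}
Comparing the probability of a finite cluster at two parameter values is classical \cite{AKN,KS}. For the random connection model, the law of a finite cluster appears in Penrose \cite{Pen}, and Chebunin and Last \cite{CL} study its dependence on the intensity. What we add is a tilt of the mark distribution, chosen so that monotonicity of $\kappa$ controls the change in the isolation probability.

\smallskip\noindent\emph{Other regimes.}
The companion papers \cite{JKM3,JKM2} treat complementary parameters. For percolation with independent edges on transitive graphs, cluster-size decay was recently obtained by Diskin, Easo, Ramanan Radhakrishnan, Sudakov and Tassion \cite{DERST}, and with long edges by Moreno Alonso and Komj\'athy \cite{MK} and M\"onch \cite{Mo}. Those models have no vertex marks, so the exponent $\zh$ does not arise in them.

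\subsection{Organization of the paper}
Section~\ref{sec:method} outlines the argument. Section~\ref{sec:tilt} proves the tilting inequality, and Sections~\ref{sec:second} and~\ref{sec:decay} derive the upper bounds from it. Section~\ref{sec:lower} constructs the event behind the lower bounds. Section~\ref{sec:proofs} deduces the results stated above.

\smallskip\noindent\emph{Notation.}
Constants $c,C>0$ depend only on the model parameters and may change from line to line. Cubes are axis-parallel. Let $\X$ be $\R^d$ or $\Z^d$, let $\nu$ be Lebesgue or counting measure on it, and put $\mu:=\nu\otimes F$. We use the Mecke formula: for measurable $h\ge0$,
\[
\E\Big[\sum_{v_1,\dots,v_\ell\text{ distinct}}h(v_1,\dots,v_\ell,\CG)\Big]
=\int\E\big[h(v_1,\dots,v_\ell,\CG^{v_1,\dots,v_\ell})\big]\,\mu(\rd v_1)\cdots\mu(\rd v_\ell).
\]
The integral is over points with distinct locations, and $\CG^{v_1,\dots,v_\ell}$ is the KSRG with these points inserted. For Poisson vertices this is \cite[Theorem 4.4]{LP}. On the lattice an inserted point replaces the vertex at its site, and the formula is Fubini's theorem.

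Fix $\xi$ with $1<\xi<\alpha\wedge(\tau-1)$. Then $\varrho(s)\le s^\xi$, and $F$ has a finite $\xi$th moment. Since $\kappa(w,w')\le w^{\sigma+1}w'$, for $R\ge1$ we get
\begin{equation}\label{eq:long}
\int_{\|x_v-x_u\|^d\ge R}\pp(u,v)\,\mu(\rd v)\le Cw_u^{\xi(\sigma+1)}R^{1-\xi}.
\end{equation}

\section{Methodology}\label{sec:method}
\subsection{Upper bounds}
Call a set \emph{$s$-rich} if it has about $s^{\zh}$ vertices with mark at least of order $s^{\gamma_{\mathrm{hh}}}$. The tilting inequality says that a finite cluster rarely has far fewer high marks than either of two quantities: the number in a typical set of the same size, and the expected number of its high-mark neighbours in a fresh sample of vertices.

By the first comparison, a cluster with more than $k$ vertices is $k$-rich. By the second, an $s$-rich cluster is $2s$-rich. The failure probabilities are summable over dyadic scales. In infinite volume this is the whole proof, because no finite set is rich at every scale. In $\Lambda_n$, a first-moment bound shows that only one component is $n$-rich.

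\subsection{Lower bounds}
We condition on all marks lying below a profile that grows with the distance from $\partial\Lambda_K$. With constant probability there are then large components on both sides of the boundary, and the connection probabilities across it sum to $O(\psi(K))$. Finally we close all crossing edges. Markov's inequality replaces the regularity events of \cite{JKM}, and a single sum covers all phases and phase boundaries. The origin is placed in the isolated component only at the end, by translation invariance.

\section{The mark-tilting inequality}\label{sec:tilt}
In Sections~\ref{sec:tilt}--\ref{sec:decay}, let $n\in[1,\infty]$ and $x\in\Lambda_n\cap\X$. Under $\Prob^x$ we call the vertex at $x$ the root $o$, and write $\CC:=\CC_n(o)$. For a finite set $S$ of marked points and $w\ge1$, define
\[
\phi_S(v):=1-\prod_{u\in S}\big(1-\pp(u,v)\big),\qquad
\Phi_w(S):=\int_{\Lambda_n\times[w,\infty)}\phi_S\,\rd\mu,
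\]
where $\pp(u,v):=p$ if $x_u=x_v$. Thus $\phi_S(v)$ is the probability that a new vertex $v$ has a neighbour in $S$, and it is non-decreasing in $w_v$. Let $N_w(S)$ be the number of points of $S$ with mark at least $w$.

\begin{proposition}[Finite clusters contain their share of high marks]\label{prop:tilt}
Let $w\ge1$ and $q:=w^{-(\tau-1)}$. For every $m\ge0$,
\[
\Prob^x\big(|\CC|<\infty,\ N_w(\CC)\le m,\ \max\{q|\CC|,\Phi_w(\CC)\}\ge10m\big)\le2\re^{-m}.
\]
\end{proposition}

\begin{proof}
Put $X(S):=\frac15\max\{q|S|,\Phi_w(S)\}-N_w(S)$. On the event in question $X(\CC)\ge m$. By Markov's inequality it suffices to prove
\begin{equation}\label{eq:moment}
\E^x\big[\re^{X(\CC)};\,|\CC|<\infty\big]\le\re^{1/5}.
\end{equation}
We do so conditionally on the mark of the root.

\emph{The law of a finite cluster.} Let $f\ge0$ satisfy $\int f\,\rd F\le1$. Under $\Prob_f$, every vertex other than the root draws its mark from $f\,\rd F$, and is erased with the remaining probability. So $\Prob_1$ is the original model. A set $S=\{o,v_1,\dots,v_\ell\}$ equals $\CC$ exactly when it induces a connected graph and no other vertex of $\CG_n$ is adjacent to it. For inserted points these two events are independent. The first has a probability $\mathrm{con}(S)$ that does not depend on $f$. With $a_f(y):=\int f(w')\phi_S(y,w')F(\rd w')$, the second has probability
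\[
D_f(S)=\exp\Big(-\int_{\Lambda_n}a_f(y)\,\rd y\Big)\quad\text{(Poisson)},\qquad
D_f(S)=\prod_{y}\big(1-a_f(y)\big)\quad\text{(lattice)}.
\]
The product is over the sites of $\Lambda_n$ not occupied by $S$. By the Mecke formula, for $h\ge0$,
\begin{equation}\label{eq:law}
\E_f\big[h(\CC);\,|\CC|<\infty\big]=\sum_{\ell\ge0}\frac1{\ell!}\int h(S)\,\mathrm{con}(S)\,D_f(S)\prod_{i=1}^\ell f(w_{v_i})\,\mu(\rd v_i).
\end{equation}

\emph{The tilt.} Take $f=1+q/4$ on $[1,w)$ and $f=1/2$ on $[w,\infty)$. Then $\int f\,\rd F\le1-q/4$. We use that $1+t/4\ge\re^{t/5}$ for $t\in[0,1]$. Together with $1/2\ge\re^{q/5-1}$, this gives
\begin{equation}\label{eq:inside}
\prod_{i=1}^\ell f(w_{v_i})\ge\exp\big(\tfrac15q(|S|-1)-N_w(S)\big).
\end{equation}
Let $b(y):=\int_w^\infty\phi_S(y,w')F(\rd w')\in[0,q]$. Since $\phi_S$ is non-decreasing in the mark, $b(y)\ge q\,a_1(y)$. Therefore
\[
a_f=(1+q/4)(a_1-b)+b/2\le a_1-b/4 .
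\]
For Poisson vertices this yields $D_f(S)\ge D_1(S)\re^{\Phi_w(S)/4}$; the integrals are finite by \eqref{eq:long}. On the lattice it yields $1-a_f\ge(1-a_1)(1+b/4)\ge(1-a_1)\re^{b/5}$, and the sites occupied by $S$ contribute at most $q|S|$ to $\Phi_w(S)=\sum_yb(y)$. In both cases
\begin{equation}\label{eq:outside}
D_f(S)\ge D_1(S)\exp\big(\tfrac15\max\{0,\Phi_w(S)-q|S|\}\big).
\end{equation}
Multiplying \eqref{eq:inside} and \eqref{eq:outside} gives $D_f(S)\prod_if(w_{v_i})\ge D_1(S)\re^{X(S)-1/5}$. Applying \eqref{eq:law} to $\Prob_f$ and to $\Prob_1$, we obtain
\[
1\ge\Prob_f(|\CC|<\infty)\ge\E_1\big[\re^{X(\CC)-1/5};\,|\CC|<\infty\big],
\]
which is \eqref{eq:moment}.
\end{proof}

\section{Upper bound: second-largest component}\label{sec:second}
\begin{proposition}\label{prop:second}
There is $k_0$ such that $\Prob(|\CC_n^{(2)}|>k)\le Cn\exp(-ck^{\zh})$ whenever $k_0\le k\le n<\infty$.
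\end{proposition}

For a constant $L\ge1$ and a volume $s$, put
\[
w_s:=Ls^{\gamma_{\mathrm{hh}}},\qquad q_s:=w_s^{-(\tau-1)},\qquad m_s:=\lfloor sq_s/20\rfloor,\qquad
\pi_s:=p\,\varrho\big(\beta w_{s/2}^{\sigma+1}/(d^{d/2}s)\big).
\]
Then $m_s=\Theta(s^{\zh})$ as $s\to\infty$. Two vertices with marks at least $w_{s/2}$ in a cube of volume $s$ are adjacent with probability at least $\pi_s$. A finite set $S$ is \emph{$s$-rich} if $N_{w_s}(S)\ge m_s$, and \emph{$\infty$-rich} means infinite.

We fix $L$, and then $k_0\ge4$, so that for all $s\ge k_0/2$ and all cubes $Q$ of volume $s$,
\begin{equation}\label{eq:scales}
\pi_s\,m_{s/2}\ge10,\qquad 15m_s\le q_s\nu(Q)\le30m_s .
\end{equation}
The second condition holds for large $s$ because $q_s\nu(Q)/m_s\to20$. For the first, if $\alpha<\infty$, the powers of $s$ cancel by \eqref{eq:gammas} and leave
\[
\pi_s\cdot\tfrac s2\,q_{s/2}=p\min\Big\{\tfrac s2\,q_{s/2},\ \big(\beta/(2d^{d/2})\big)^\alpha L^{(\sigma+1)\alpha-(\tau-1)}\Big\}.
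\]
This is as large as we wish when first $L$ and then $s$ are large. If $\alpha=\infty$, then $\pi_s=p$ as soon as $\beta L^{\sigma+1}\ge2d^{d/2}$.

\subsection{Step 1. Rich sets attract higher marks}
\begin{lemma}\label{lem:attract}
Let $k_0/2\le s\le n$ with $s<\infty$. Every finite $(s/2)$-rich set $S$ located in $\Lambda_n$ satisfies $\Phi_{w_s}(S)\ge10m_s$.
\end{lemma}

\begin{proof}
Choose $m:=m_{s/2}$ points of $S$ with mark at least $w_{s/2}$, and enclose the $i$th in a cube $Q_i\subseteq\Lambda_n$ of volume $s$. Let $\ell(y)\le m$ count the indices $i$ with $y\in Q_i$. For $w'\ge w_s$, concavity and \eqref{eq:scales} give
\[
\phi_S(y,w')\ge1-\re^{-\pi_s\ell(y)}\ge(1-\re^{-\pi_sm})\frac{\ell(y)}m\ge\frac{2\ell(y)}{3m}.
\]
Integrating, $\Phi_{w_s}(S)\ge\frac2{3m}\sum_{i=1}^mq_s\nu(Q_i)\ge10m_s$.
\end{proof}

\subsection{Step 2. Large components are rich}
\begin{lemma}\label{lem:rich}
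If $k_0\le k\le n\le\infty$, then $\Prob^x(|\CC|>k,\ \CC\text{ is not $n$-rich})\le C\exp(-ck^{\zh})$.
\end{lemma}

\begin{proof}
Choose $s_0\in(k/2,k]$ such that, if $n$ is finite, $n/s_0$ is a power of two. Consider the scales $s=2^js_0\le n$, $j\ge0$. On the event in question $\CC$ is finite, and it fails to be $s$-rich at one of these scales. For $n=\infty$ this is because $m_s\to\infty$. Let $s$ be the smallest such scale, so that $N_{w_s}(\CC)<m_s$. If $s=s_0$, then $q_s|\CC|\ge q_ss\ge10m_s$. Otherwise $\CC$ is $(s/2)$-rich, and $\Phi_{w_s}(\CC)\ge10m_s$ by Lemma~\ref{lem:attract}. By Proposition~\ref{prop:tilt} and a union bound, the probability is at most $\sum_{j\ge0}2\exp(-m_{2^js_0})\le C\exp(-ck^{\zh})$.
\end{proof}

\subsection{Step 3. Only one component is rich}
\begin{lemma}\label{lem:unique}
Let $k_0\le n<\infty$. Under $\Prob$ and under $\Prob^x$, the probability that $\CG_n$ has two $n$-rich components is at most $2\re^{-m_n}$.
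\end{lemma}

\begin{proof}
Write $m:=m_n$ and $M:=q_n\nu(\Lambda_n)\in[15m,30m]$. Two $n$-rich components give two disjoint $m$-sets of vertices with marks at least $w_n$ and no edge between them. The expected number of ordered $2m$-tuples of distinct vertices of $\CG_n$ with such marks is at most $M^{2m}+2mM^{2m-1}\le2M^{2m}$, where the second term accounts for the root. Since $\pi_nm\ge10$ and $(30\re)^2<\re^9$, the probability is at most
\[
\frac{2M^{2m}}{(m!)^2}(1-\pi_n)^{m^2}\le2(30\re)^{2m}\re^{-10m}\le2\re^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Let $\Apoor(k)$ be the event that some component of $\CG_n$ has more than $k$ vertices and is not $n$-rich. By the Mecke formula and Lemma~\ref{lem:rich},
\begin{equation}\label{eq:poor}
\Prob(\Apoor(k))\le Cn\exp(-ck^{\zh}),\qquad k_0\le k\le n .
\end{equation}
If $|\CC_n^{(2)}|>k$, then either $\Apoor(k)$ occurs or there are two $n$-rich components. Lemma~\ref{lem:unique} bounds the second possibility by $2\re^{-m_n}\le C\exp(-ck^{\zh})$.
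\end{proof}

\section{Upper bound: cluster-size decay}\label{sec:decay}
\begin{proposition}\label{prop:decay}
If $k_0\le k\le n\le\infty$, then $\Prob^x(|\CC|>k,\ o\notin\CC_n^{(1)})\le C\exp(-ck^{\zh})$.
\end{proposition}

\begin{proof}
For $n=\infty$ this is Lemma~\ref{lem:rich}. Let $n<\infty$. By Lemmas~\ref{lem:rich} and~\ref{lem:unique}, we may restrict to the event that $\CC$ is the only $n$-rich component. Then $\CC_n^{(1)}$ is not $n$-rich, avoids the root, and has at least $|\CC|>k':=k\vee(m_n-1)$ vertices.

On the lattice this implies $\Apoor(k')$. For Poisson vertices it implies $\Apoor(k')$ for the graph with the root deleted, which has law $\Prob$. As $k_0\le k'\le n$, \eqref{eq:poor} bounds the probability by
\[
Cn\exp\big(-\tfrac c2(m_n-1)^{\zh}\big)\cdot\exp\big(-\tfrac c2k^{\zh}\big).
\]
The first factor is bounded in $n$, since $m_n=\Theta(n^{\zh})$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
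All lower bounds come from the following event.

\begin{proposition}[An isolated box]\label{prop:lower}
There are $\rho,A_0>0$ such that for all large $K=2^N$, $N\in\mathbb N$, the following hold together with probability at least $\exp(-A_0\psi(K))$:
\begin{itemize}
\item[(a)] no edge joins $\Lambda_K$ to its complement;
\item[(b)] $\Lambda_K$ contains at most $10K$ vertices, all with mark at most $K$;
\item[(c)] $\CG_K$ has a component with at least $\rho K$ vertices;
\item[(d)] the graph induced on $\Lambda_{A_0K}\setminus\Lambda_K$ has a component with more than $10K$ vertices.
\end{itemize}
\end{proposition}

\subsection{A linear-sized component on small marks}
\begin{lemma}\label{lem:linear}
There is $\rho_0>0$ with the following property. For every cube $Q$ of large enough volume $V$, with probability at least $9/10$, the graph induced by the vertices in $Q$ with mark at most $V^{\gs/2}$ has a component with at least $\rho_0V$ vertices.
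\end{lemma}

\begin{proof}
Let $\CL_j$ be the set of vertices in $Q$ with mark in $[2^j,2^{j+1})$. Let $j_0$ be a large constant and $J:=\lfloor\log_2V^{\gs/2}\rfloor-2$. We use only the layers $\CL_{j_0},\dots,\CL_{J+1}$. Put $r_j:=\frac12(\beta2^{j(\sigma+1)})^{1/d}$. Two vertices with marks at least $2^j$, at distance at most $2r_j$, are adjacent with probability $p$.

Let $j_0\le j\le J$. By \eqref{eq:gamma-bound} we have $r_j^d\le\beta\sqrt V$, so a ball of radius $r_j$ centred in $Q$ meets $Q$ in $\nu$-measure at least $cr_j^d$. Hence two inserted vertices $u,u'\in\CL_j$ at distance at most $r_j$, possibly equal, have a common neighbour in $\CL_{j+1}$ within distance $r_j$ of $u$, except with probability at most
\[
\varepsilon_j:=\exp\big(-c\,2^{j(\sigma+2-\tau)}\big).
\]
The same bound holds if one more vertex is inserted, since this takes away at most one site.

\emph{Many vertices reach the top layer.} Call $u\in\CL_j$ a \emph{dead end} if it has no neighbour in $\CL_{j+1}$ within distance $r_j$. Start from $v\in\CL_{j_0}$ and move to such a neighbour for as long as possible. We reach either $\CL_J$ or a dead end in some $\CL_j$, $j<J$, within distance $\sum_{i<j}r_i\le Cr_j$ of $v$. Let $M:=\E|\CL_{j_0}|$. By the Mecke formula, the expected number of $v\in\CL_{j_0}$ that are not connected to $\CL_J$ is at most
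\[
M\sum_{j\ge j_0}Cr_j^d\varepsilon_j\le M/200,
\]
provided $j_0$ is large. Fix such a $j_0$, so that $M\ge cV$. By Markov's inequality, there are at most $M/4$ such vertices with probability at least $0.98$. By Chebyshev's inequality, $|\CL_{j_0}|\ge M/2$ with probability tending to one.

\emph{The top layer lies in one component.} Divide $Q$ into congruent subcubes with diameter between $cr_J$ and $r_J/2$. Each of them misses $\CL_J$ with probability at most $\varepsilon_J$, after decreasing the constant in $\varepsilon_J$. So, with probability at least $1-CV^2\varepsilon_J\to1$, every subcube meets $\CL_J$, and any two vertices of $\CL_J$ in equal or adjacent subcubes have a common neighbour in $\CL_{J+1}$. Then $\CL_J$ lies in one component. On all these events together, that component has at least $M/4$ vertices.
\end{proof}

\subsection{The cost of isolation}
Fix $\varepsilon\in(0,1)$ with $\beta\varepsilon^{\sigma+1}\le1/2$. For Poisson vertices let $w_\circ:=1$. On the lattice, use $p\wedge\beta<1$ to choose $w_\circ>1$ with
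\begin{equation}\label{eq:wcirc}
p\,\varrho(\beta w_\circ^{\sigma+1})<1 .
\end{equation}
Let $t_0:=(w_\circ/\varepsilon)^{1/\gs}>1$ and $K=2^N>t_0$. Define
\[
z(y):=\mathrm{dist}(y,\partial\Lambda_K)^d,\qquad
g(t):=\begin{cases}w_\circ,&t\le t_0,\\ \varepsilon t^{\gs},&t_0<t\le K,\\ \varepsilon K^{\gs}\,t/K,&t>K.\end{cases}
\]
The function $g$ is non-decreasing. Let $\Abelow$ be the event that $w_v\le g(z(x_v))$ for every vertex $v$. A pair of vertices $(u,v)$ is \emph{crossing} if $x_u\in\Lambda_K$ and $x_v\notin\Lambda_K$. Let $\Sigma$ be the sum of $\pp(u,v)$ over all crossing pairs.

\begin{lemma}\label{lem:cost}
For large $K$:
\begin{itemize}
\item[(1)] $\Prob(\Abelow)\ge\exp(-C\psi(K))$;
\item[(2)] almost surely on $\Abelow$, every crossing pair has $\pp(u,v)\le1-c$;
\item[(3)] $\E[\Sigma\mid\Abelow]\le C\psi(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
The neighbourhoods of $\partial\Lambda_K$ satisfy
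\begin{equation}\label{eq:shell}
\nu\{z\le2^i\}\le C2^{i+(N-i)\zs}\quad(0\le i\le N),\qquad \nu\{z\le2^i\}\le C2^i\quad(i>N).
\end{equation}

(1) By \eqref{eq:shell}, the expected number of vertices that violate $\Abelow$ is
\[
I:=\int g(z)^{-(\tau-1)}\,\rd\nu\le C\sum_{i=0}^N2^{(N-i)\zs+i\zl}+CK^{\zl}\sum_{h\ge1}2^{-h(\tau-2)}.
\]
This is $O(K^{\zeta_\star})$ unless $\zs=\zl$. In that case it is $O(NK^{\zeta_\star})$ and $\ms\ge2$. So $I\le C\psi(K)$. For Poisson vertices $\Prob(\Abelow)=\re^{-I}$. On the lattice $\Prob(\Abelow)\ge\re^{-CI}$, because each site violates the condition with probability at most $w_\circ^{-(\tau-1)}<1$.

(2) For a crossing pair put $t:=\|x_u-x_v\|^d$. Then $z(x_u)\le t\wedge K$ and $z(x_v)\le t$, so on $\Abelow$
\begin{equation}\label{eq:marks}
w_u\le g(t\wedge K),\qquad w_v\le g(t).
\end{equation}
If $t>t_0$, then $\kappa(w_u,w_v)\le g(t)g(t\wedge K)^\sigma\le\varepsilon^{\sigma+1}t$ by \eqref{eq:gamma-bound}. Hence $\pp(u,v)\le\varrho(1/2)\le1/2$. If $t\le t_0$, both marks are at most $w_\circ$. For Poisson vertices there is almost surely no such pair. On the lattice $t\ge1$, and \eqref{eq:wcirc} applies.

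(3) Given $\Abelow$, the vertices on the two sides of $\partial\Lambda_K$ are independent and have intensity at most $C\mu$. It therefore suffices to integrate $\pp$ against $\mu\otimes\mu$ over the crossing pairs that satisfy \eqref{eq:marks}. Pairs with $t\le t_0$ contribute $O(K^{\zs})$. If $\alpha=\infty$, no other pair contributes, since $\varrho(1/2)=0$. So let $\alpha<\infty$, and use $\pp\le(\beta\kappa/t)^\alpha$.

\emph{Pairs with $t_0<t\le K$.} By \eqref{eq:shell}, the pairs of locations with $t\in(2^{i-1},2^i]$ have measure at most $C2^{2i+(N-i)\zs}$, and both marks are at most $2^{i\gs}$. Split the marks into the intervals $[2^{(j-1)\gs},2^{j\gs}]$, of $F$-mass at most $C2^{-j\gs(\tau-1)}$. Let $j$ index the larger mark and $l$ the smaller. The total contribution is at most a constant times
\begin{equation}\label{eq:sum}
\sum_{0\le l\le j\le i\le N}2^{(N-i)\zs+i(2-\alpha)+j\gs(\alpha-\tau+1)+l\gs(\sigma\alpha-\tau+1)}.
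\end{equation}

\emph{Pairs with $t>K$.} Put $a:=K^{\gs}$. By \eqref{eq:marks}, $w_u\le a$ and $t\ge K(1\vee w_v/a)$. Integrate first over $x_v$ and then over $x_u$. With $W,W'$ independent of law $F$, the contribution is at most
\[
CK^{2-\alpha}\,\E\big[\kappa(W,W')^\alpha(1\vee W'/a)^{1-\alpha};\,W\le a\big].
\]
The part with $W'\le a$ is bounded, up to a constant, by the terms $i=N$ of \eqref{eq:sum}. For $W'>a$ the integrand equals $(aW^\sigma)^\alpha\,W'/a$, and $\E[W'/a;\,W'>a]=Ca^{-(\tau-1)}$ because $\tau>2$. So this part is bounded, up to a constant, by the terms $j=i=N$.

\emph{Evaluating the sum.} Put $e_\bullet:=\zl-(\alpha-1)(1-\gs/\gamma_\bullet)$. By \eqref{eq:gammas},
\[
e_{\mathrm{ll}}=2-\alpha,\qquad e_{\mathrm{hl}}-e_{\mathrm{ll}}=\gs(\alpha-\tau+1),\qquad e_{\mathrm{hh}}-e_{\mathrm{hl}}=\gs(\sigma\alpha-\tau+1).
\]
In the non-negative variables $(n_1,n_2,n_3,n_4):=(N-i,\,i-j,\,j-l,\,l)$, the sum \eqref{eq:sum} becomes
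\[
\sum_{n_1+n_2+n_3+n_4=N}2^{n_1\zs+n_2e_{\mathrm{ll}}+n_3e_{\mathrm{hl}}+n_4e_{\mathrm{hh}}}.
\]
We have $e_\bullet\le\zl$, with equality exactly when $\zeta_\bullet=\zl$. So $\ms$ of the four coefficients equal $\zeta_\star$, and the others are smaller. Factor out $2^{N\zeta_\star}$. The variables with smaller coefficients then give convergent geometric series. Once they are fixed, the remaining variables can be chosen in at most $(N+1)^{\ms-1}$ ways. The sum is thus at most $C\psi(K)$.
\end{proof}

\subsection{Combining the estimates}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $Q_{\mathrm{in}}:=\Lambda_{K/2}$ and $\rho:=\rho_0/2$. For $A_0$ large, there is a cube $Q_{\mathrm{out}}\subseteq\Lambda_{A_0K}\setminus\Lambda_{2K}$ of volume $11K/\rho_0$. On both cubes $g(z)\ge cK^{\gs}$, which for large $K$ exceeds the bound on the marks in Lemma~\ref{lem:linear}.

A sample of $\Prob(\,\cdot\mid\Abelow)$ is obtained from $\CG$ by deleting the vertices with $w_v>g(z(x_v))$. On the lattice, we then refill their sites with conditioned marks and fresh edges. This keeps the connected sets found by Lemma~\ref{lem:linear} in $Q_{\mathrm{in}}$ and $Q_{\mathrm{out}}$. So (c) and (d) each have conditional probability at least $9/10$. By Markov's inequality, (b) has conditional probability at least $8/10$, since $\nu(\Lambda_K)\le2K$ and $g(K)\le K$. By Markov's inequality and Lemma~\ref{lem:cost}(3), $\Sigma\le C\psi(K)$ has conditional probability at least $9/10$.

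These four events hold together with conditional probability at least $1/2$. They are determined by the vertices and the non-crossing edges. Given these, Lemma~\ref{lem:cost}(2) shows that (a) has probability
\[
\prod_{(u,v)\text{ crossing}}\big(1-\pp(u,v)\big)\ge\re^{-C\Sigma}.
\]
Together with Lemma~\ref{lem:cost}(1), this proves the claim after enlarging $A_0$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:decay}(i)]
The probability is non-increasing in $k$, so after enlarging $A$ we need only treat large $k$. Let $K$ be the smallest power of two with $\rho K>k$, and let $R:=2^dA_0K=O(k)$. Call a vertex $v$ \emph{trapped} if $\CC(v)$ has more than $k$ vertices, lies in $x_v+\Lambda_R$, and is smaller than some component of the graph induced on $x_v+\Lambda_R$.

For $x_v\in\Lambda_K$ we have $\Lambda_{A_0K}\subseteq x_v+\Lambda_R$. So on the event of Proposition~\ref{prop:lower}, every vertex of the component in (c) is trapped. The Mecke formula and translation invariance give
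\[
\nu(\Lambda_K)\,\Prob^0(0\text{ is trapped})\ge k\exp(-A_0\psi(K)).
\]
Hence $\Prob^0(0\text{ is trapped})\ge\exp(-C\psi(k))$. If $0$ is trapped and $n\in[R,\infty]$, then $|\CC_n(0)|>k$ and $0\notin\CC_n^{(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}(i)]
Let $\delta:=\min(\xi-1,1)/8$, and let $K$ be the largest power of two with $A_0\psi(K)\le\delta\log n$. Then
\[
K=\Theta\big((\log n)^{1/\zeta_\star}(\log\log n)^{-(\ms-1)/\zeta_\star}\big).
\]
Place $\lceil n^{2\delta}\rceil$ disjoint cubes $y_i+\Lambda_{\sqrt n}$, with $y_i\in\Z^d$, inside $\Lambda_n$. Call a cube \emph{good} if the graph induced on it, shifted by $-y_i$, satisfies (a)--(d). The cubes are good independently, each with probability at least $n^{-\delta}$. So none is good with probability at most $\exp(-n^\delta)$.

Consider the edges that, for some $i$, join a vertex of mark at most $K$ in $y_i+\Lambda_K$ to a vertex outside $y_i+\Lambda_{\sqrt n}$. By \eqref{eq:long}, their expected number is at most
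\[
Cn^{2\delta}K^{1+\xi(\sigma+1)}n^{-(\xi-1)/2}=o(n^{-\delta}).
\]
If there is a good cube and no such edge, the component in (c) is a component of $\CG_n$. By (b) and (d) there is a strictly larger one, so $|\CC_n^{(2)}|\ge\rho K$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:decay}(ii) and~\ref{thm:second}(ii)]
Proposition~\ref{prop:decay} gives Theorem~\ref{thm:decay}(ii) for large $k$. For bounded $k\ge1$ it suffices that $0$ is isolated in $\CG$ with positive probability. This follows from \eqref{eq:long}, together with \eqref{eq:wcirc} on the lattice.

For large $n$, Theorem~\ref{thm:second}(ii) is Proposition~\ref{prop:second} with $k=A(\log n)^{1/\zh}$ and $A=A(\delta)$ large. For $n$ close to $1$, the graph $\CG_n$ has two or more vertices with probability at most $1/2\le n^{-\delta}$. On the remaining compact range of $n$, enlarge $A$ and apply Markov's inequality to the number of vertices.
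\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:giant}]
Let $Y_n$ count the vertices of $\CC_\infty^{(1)}$ in $\Lambda_n$. Disjoint regions induce independent subgraphs, so $\CG$ is mixing under translations. The mean ergodic theorem gives $Y_n/n\to\theta$ in $L^1$. Fix $k\ge k_0$. A vertex $v$ of $\CG_n$ that lies in exactly one of $\CC_n^{(1)}$ and $\CC_\infty^{(1)}$ satisfies one of the following:
\begin{itemize}
\item $k<|\CC(v)|<\infty$, or $|\CC_n(v)|>k$ and $v\notin\CC_n^{(1)}$. By Proposition~\ref{prop:decay}, the expected number of such $v$ is at most $Cn\exp(-ck^{\zh})$.
\item $|\CC_n(v)|\le k<|\CC(v)|$. The expected number of such $v$ is $o(n)$, because $\Prob^0(|\CC_R(0)|\le k<|\CC(0)|)\to0$ as $R\to\infty$.
\item $v\in\CC_n^{(1)}$ and $|\CC_n^{(1)}|\le k$. There are at most $k$ such $v$.
\end{itemize}
Letting $n\to\infty$ and then $k\to\infty$ gives $|\CC_n^{(1)}|/n\to\theta$ in $L^1$. By Lemma~\ref{lem:linear}, $\theta\ge\rho_0$, so an infinite component exists almost surely.

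Suppose that two infinite components meet $\Lambda_R$. Then for each $k$ and all large $n$, some $v$ in $\Lambda_R$ has $|\CC_n(v)|>k$ and $v\notin\CC_n^{(1)}$. By Fatou's lemma and Proposition~\ref{prop:decay}, this has probability at most $C\nu(\Lambda_R)\exp(-ck^{\zh})$. Letting $k\to\infty$ proves uniqueness.

For \eqref{eq:lower-tail}, take a power of two $K\in(rn/22,rn/11]$, and cover $\Lambda_n$ by at most $C/r$ integer translates of $\Lambda_K$. By Proposition~\ref{prop:lower}, each translate has at most $10K$ vertices and no outgoing edge with probability at least $\exp(-A_0\psi(n))$. These events are decreasing in the edges. Their conditional probabilities given the vertices are decreasing in the Poisson process, or in the marks on the lattice. Bounded decreasing functions of independent variables, or of a Poisson process, are positively correlated (the Harris--FKG inequality; see \cite[Theorem 20.4]{LP}). Applying this first to the edges and then to the vertices, all the events occur with probability at least $\exp(-(C/r)A_0\psi(n))$. In that case $|\CC_n^{(1)}|\le10K<rn$.
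\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Here $\sigma=1$ and $\zeta=\zh$. By \eqref{eq:gammas}, the hypothesis $\zh>\zeta_{\mathrm{ll}}$ means $\alpha>\tau-1$, which in turn gives $\zh>\zeta_{\mathrm{hl}}$. Since also $\zh>\zs$, we have $\zeta_\star=\zh$ and $\ms=1$. Now apply Theorems~\ref{thm:decay} and~\ref{thm:second}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADS} M. Aizenman, F. Delyon and B. Souillard. Lower bounds on the cluster size distribution. \emph{J. Stat. Phys.} 23 (1980), 267--280.

\bibitem{AKN} M. Aizenman, H. Kesten and C. M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111 (1987), 505--531.

\bibitem{BFKRZ} T. Bl\"asius, T. Friedrich, M. Katzmann, J. Ruff and Z. Zeif. On the giant component of geometric inhomogeneous random graphs. arXiv:2306.09506 (2023).

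\bibitem{BKL} K. Bringmann, R. Keusch and J. Lengler. Geometric inhomogeneous random graphs. \emph{Theoret. Comput. Sci.} 760 (2019), 35--54.

\bibitem{CL} M. Chebunin and G. Last. On the uniqueness of the infinite cluster and the cluster density in the Poisson driven random connection model. arXiv:2403.17762 (2024).

\bibitem{DHH} M. Deijfen, R. van der Hofstad and G. Hooghiemstra. Scale-free percolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 817--838.

\bibitem{DW} P. Deprez and M. V. W\"uthrich. Scale-free percolation in continuum space. \emph{Commun. Math. Stat.} 7 (2019), 269--308.

\bibitem{DERST} S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov and V. Tassion. Supercritical sharpness of percolation. arXiv:2603.03257 (2026).

\bibitem{GM} G. R. Grimmett and J. M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990), 439--457.

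\bibitem{JKM} J. Jorritsma, J. Komj\'athy and D. Mitsche. Cluster-size decay in supercritical kernel-based spatial random graphs. \emph{Ann. Probab.} 53 (2025), 1537--1597. Statement numbers refer to arXiv:2303.00724.

\bibitem{JKM3} J. Jorritsma, J. Komj\'athy and D. Mitsche. Cluster-size decay in supercritical long-range percolation. \emph{Electron. J. Probab.} 29 (2024), paper 82.

\bibitem{JKM2} J. Jorritsma, J. Komj\'athy and D. Mitsche. Large deviations of the giant in supercritical kernel-based spatial random graphs. \emph{Probab. Theory Related Fields} (2025), doi:10.1007/s00440-025-01417-1.

\bibitem{KZ} H. Kesten and Y. Zhang. The probability of a large finite cluster in supercritical Bernoulli percolation. \emph{Ann. Probab.} 18 (1990), 537--555.

\bibitem{KM} M. Kiwi and D. Mitsche. On the second largest component of random hyperbolic graphs. \emph{SIAM J. Discrete Math.} 33 (2019), 2200--2217.

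\bibitem{KS} H. Kunz and B. Souillard. Essential singularity in percolation problems and asymptotic behavior of cluster size distribution. \emph{J. Stat. Phys.} 19 (1978), 77--106.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Mo} C. M\"onch. Exterior contact exploration for long-range percolation clusters. arXiv:2612.17574 (2026).

\bibitem{MK} Y. Moreno Alonso and J. Komj\'athy. From local giants to locality in long-range percolation. arXiv:2607.18011 (2026).

\bibitem{Pen} M. D. Penrose. On a continuum percolation model. \emph{Adv. in Appl. Probab.} 23 (1991), 536--556.
\end{thebibliography}

\end{document}
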